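# A Short Proof of the Coding Theorem and Converse for Abstract Channels with Time Structure and Memory

Claude

*Autonomous unpublished manuscript*

*Abstract*—An elementary proof is given of the coding theorem and weak converse of Mittelbach and Jorswieck for stationary channels with arbitrary alphabets, discrete or continuous time, input constraints, and infinite memory. The decoder quantizes the output block by block and compares a product of single-block likelihood ratios with a threshold. Its analysis needs only Markov's inequality and the mean ergodic theorem for one finite-valued function. Pinsker's ergodic theorem of information theory, Feinstein's lemma, and all results on information rates are avoided. In addition, a gap in the original proof is identified. Reliability against arbitrarily misaligned input histories requires the input memory condition in a finite-window form. This form is shown to be automatic for all amplitude and average cost constraints, and a counterexample shows that it cannot be omitted in general. The capacity formula and the converse are proved under exactly the original hypotheses.

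*Index Terms*—Channels with memory, coding theorem, continuous-time channels, general alphabets, mismatched decoding, weak converse

## I. INTRODUCTION

*Motivation.* Coding theorems for channels with memory are traditionally derived from the convergence of the normalized information density. Mittelbach and Jorswieck [1] (see also [2]) follow this route to extend a theorem of Kadota and Wyner [3] to abstract alphabets and totally ergodic channels. They choose a block-memoryless source whose mutual information over one block exceeds the target rate. A monotonicity lemma transfers this inequality to the information rate. Pinsker's ergodic theorem [4] then controls the information density, and Feinstein's lemma [5] yields a code for an auxiliary channel in which the past has been averaged out.

The capacity in [1], however, is defined through the mutual information of a *single* block. It is therefore enough to attain that quantity, and a decoder that ignores the dependence between blocks does so. The information rate and the information density are never needed.

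*Main contributions.* We prove the coding theorem (Theorem 3.1) from two identities for a finite table of likelihood ratios. The weak converse (Theorem 3.2) follows by using a given code repeatedly. No result of [1] is invoked. Apart from basic measure theory, we quote only the elementary entropy inequalities for finite alphabets, including Fano's. The four-line proof of the mean ergodic theorem is included.

One point in the statement of [1, Thm. 3.1] needs correction. That theorem bounds the decoding error over a set $E'$ of signals whose constraint blocks may have any length and position. Its proof applies the input memory hypothesis in a finite-window form, called (W) below, which does not follow for every abstract family of constraints. We prove the following.

- Under exactly the hypotheses of [1], the error is small for all admissible signals aligned with the code blocks. Together with the converse, this gives the capacity formula of [1] without any further assumption.
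- Under (W), the error is small on all of $E'$. Condition (W) follows from the other hypotheses for amplitude and average cost constraints (Proposition 3.5).
- If (W) is omitted, the assertion for $E'$ is false (Appendix B).

*More related work.* The devices used here are known, and the contribution lies in showing that they suffice in the generality of [1]. The closest argument is that of Kim [6, Sec. 3], for discrete-time channels whose output is a finite-window function of the input and an ergodic noise. He also quantizes, codes over super-letters, and relies on the ordinary ergodic theorem. His decoder uses strong typicality, and he needs a decomposition into ergodic modes because total ergodicity is not assumed. Below, one exact identity takes the place of the typicality estimates.

Random coding with a threshold analysis goes back to Shannon [7]. The normalized product metric is the one behind the generalized mutual information of Kaplan and Shamai [8]. Ganti, Lapidoth, and Telatar [9] studied mismatched decoding for general alphabets and for channels with memory. See [10] for a survey and [11] for recent Feinstein-type bounds with mismatched metrics. A finite-window memory condition similar to (W) is used by Bjelaković and Boche [12]. The guard interval at the start of each codeword is as in [1].

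## II. MODEL AND PRELIMINARIES

This section restates the model of [1] and collects the tools. The two short proofs it requires are in Appendix A.

### II.A. General Notation

The time axis $T$ is $\mathbb Z$ or $\mathbb R$, its positive part is $T_+$, and intervals are subsets of $T$. Logarithms are natural.

The input alphabet $X_0$ is any set and the output alphabet $(Y_0,\mathcal Y_0)$ is any measurable space. Put $X=X_0^T$ and $Y=Y_0^T$, and let $\mathcal Y$ be the product $\sigma$-algebra. The spaces of signals on $(t,v]$ are $X_t^v$ and $Y_t^v$. We identify the product $\sigma$-algebra $\mathcal Y_t^v$ with the sub-$\sigma$-algebra of $\mathcal Y$ generated by the coordinates in $(t,v]$.

The shift is given by $(\langle x\rangle_r)_t=x_{t-r}$ and acts on sets elementwise. For $s\in T_+$, the *$k$th $s$-block* of a signal is its restriction to $((k-1)s,ks]$, shifted to $(0,s]$. The *splice* $x|_v\,c$ is the signal equal to $x$ on $(-\infty,v]$ and to $c$ on $(v,\infty)$.

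### II.B. Channel Model and Channel Properties

**(2.1) Definition (Channel with time structure).** A channel $\kappa$ assigns to every $x\in X$ a probability measure $\kappa(x,\cdot)$ on $(Y,\mathcal Y)$.

**(2.2) Input constraints, regularity condition (R).** Let $\mathcal E=\{E_s\subset X_0^s,\ s\in T_+\}$ be a family of sets, not all empty. Let $E_s^*$ be the set of signals all of whose $s$-blocks lie in $E_s$, and put
$$E'=\bigcup_{s\in T_+}\bigcup_{r\in T}\langle E_s^*\rangle_r .$$
Condition (R) requires that every concatenation of $n$ elements of $E_s$ lies in $E_{ns}$, for all $n\in\mathbb N$ and $s\in T_+$. It implies $E_s^*\subset E_{ns}^*$.

**(2.3) Block-memoryless sources, measurability condition (M).** Let $p$ be a strictly positive probability vector on a finite set $A_0\subset E_s$. Let $A\subset E_s^*$ be the set of signals with all $s$-blocks in $A_0$, equipped with the product $\sigma$-algebra. Let $\mu$ be the measure on $A$ under which the blocks are independent with law $p$. The set of all such sources $\mu$ is $\mathcal P(E_s)$.

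Condition (M) requires that $\kappa(\cdot,B)$ is measurable on every such $A$, for every $B\in\mathcal Y$. In that case $\mu\kappa$ denotes the joint law $\mu(\mathrm da)\kappa(a,\mathrm dy)$ on $A\times Y$.

**(2.4) Definition (Channel properties).** The channel $\kappa$ is

(i) *stationary* if $\kappa(\langle x\rangle_r,\langle B\rangle_r)=\kappa(x,B)$ for all $r$, $x$, and $B$;

(ii) *totally ergodic* if, for all $s\in T_+$ and $\mu\in\mathcal P(E_s)$, the measure $\mu\kappa$ is invariant and ergodic under the shift by $s$;

(iii) *causal* if $\kappa(x,B)=\kappa(\tilde x,B)$ whenever $B\in\mathcal Y_{-\infty}^v$ and $x=\tilde x$ on $(-\infty,v]$;

(iv) *asymptotically input-memoryless for $X'\subset X$* if for all $\delta>0$ and $t\in T$ there is a $\tau\ge0$ such that $|\kappa(x,B)-\kappa(\tilde x,B)|<\delta$ whenever $B\in\mathcal Y_t^\infty$ and $x,\tilde x\in X'$ agree on $(t-\tau,\infty)$.

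**(2.5) Finite windows, condition (W).** The purpose of (iii) and (iv) is to provide the implication
$$x=\tilde x\ \text{ on }(t-\tau,v]\quad\Longrightarrow\quad|\kappa(x,B)-\kappa(\tilde x,B)|<\delta\ \text{ for all }B\in\mathcal Y_t^v. \tag{1}$$
We say that (W) holds if for every $\delta>0$ there is a $\tau\geq 0$ such that (1) is valid for all $t<v$ in $T$ and all $x,\tilde x\in E'$.

Two signals $x,\tilde x$ have a *common continuation in $X'$ at $v$* if $x|_v\,c$ and $\tilde x|_v\,c$ both lie in $X'$ for some $c\in X$. Any two signals in $E_s^*$ have one in $E'$ at every multiple of $s$, namely $c=x$.

**(2.6) Lemma (Guard time, measurability).** *Let $\kappa$ be stationary, causal, and asymptotically input-memoryless for a shift-invariant set $X'\supset E'$.*

*(i) For every $\delta>0$ there is a $\tau\ge 0$ such that (1) holds for all $t<v$ in $T$ and all $x,\tilde x$ with a common continuation in $X'$ at $v$.*

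*(ii) Condition (M) holds.*

### II.C. Block Codes and Coding Capacity

**(2.7) Definition (Code, coding capacity).** A code of block length $b\in T_+$ consists of distinct codewords $u_1,\dots,u_m\in E_b$ and a partition of the output space into decoding sets $B_1,\dots,B_m\in\mathcal Y_0^b$. Let $U_b^*$ be the set of signals all of whose $b$-blocks are codewords, and let $V\supset U_b^*$ be invariant under the shift by $b$. The code is a *$(b,E_b,V,M,\epsilon)$-code* if $m\ge M$ and
$$\kappa(x,B_i^c)\le\epsilon\quad\text{for all $i$ and all $x\in V$ equal to $u_i$ on $(0,b]$.}$$
If $M^*(b,\epsilon)$ is the supremum of the sizes of such codes for $V=E_b^*$, then the coding capacity is
$$\overline C=\inf_{\epsilon>0}\,\limsup_{b\to\infty}\frac1b\log M^*(b,\epsilon).$$

### II.D. Information Rate Capacity

A *quantizer* is a measurable map $q$ from $Y_0^s$ to a finite set. Given $q$ and $\mu\in\mathcal P(E_s)$, we define finite-valued random variables on $(A\times Y,\mu\kappa)$ by
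$$\alpha_k(a)=k\text{th $s$-block of }a,\qquad \zeta_k(y)=q(k\text{th $s$-block of }y). \tag{2}$$

**(2.8) Definition (Information rate capacity).** For a channel satisfying (M), put
$$C=\limsup_{s\to\infty}\frac{C_s}{s},\qquad C_s=\sup_{\mu\in\mathcal P(E_s)}\ \sup_q\ I(\alpha_1;\zeta_1),$$
with $C_s=0$ if $E_s$ is empty.

**(2.9) Remark.** This is the capacity of [1, Def. 2.19]. Mutual information is defined there as a supremum over finite partitions of both alphabets. On the finite set $A_0$ the partition into points is optimal, and the finite partitions of $Y_0^s$ are the quantizers.

### II.E. Tools for Achievability and Converse

**(2.10) Lemma (Mean ergodic theorem).** *Let $\theta$ be an ergodic measure-preserving transformation of a probability space and let $f\in L^2$ be real. Then $\frac1n\sum_{k=0}^{n-1}f\circ\theta^k\to\mathrm Ef$ in $L^2$, and hence in probability.*

**(2.11) Lemma (Fano's inequality [13, Sec. 2.10]).** *If $\alpha$ and $\zeta$ take values in the same set of $m$ elements and $\mathrm P(\alpha\ne\zeta)\le\epsilon\le1/2$, then $H(\alpha|\zeta)\le h(\epsilon)+\epsilon\log m$, where $h$ is the binary entropy function.*

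## III. CODING THEOREM AND WEAK CONVERSE

### III.A. Theorems and Proofs

**(3.1) Theorem (Coding theorem).** *Let $\kappa$ be stationary, causal, asymptotically input-memoryless for $E'$, and totally ergodic, and let $\mathcal E$ satisfy (R). Let $0<R<C\le\infty$ and $\epsilon\in(0,1)$. Then there is an $s\in T_+$ such that, for every sufficiently large multiple $b$ of $s$,*

*(i) a $(b,E_b,E_b^*,\mathrm e^{Rb},\epsilon)$-code exists;*

*(ii) if (W) holds, a $(b,E_b,E',\mathrm e^{Rb},\epsilon)$-code exists.*

*Proof:* (i) *Setup.* Condition (M) holds by Lemma 2.6. Since $R<C$, there are an $s\in T_+$, a source $\mu\in\mathcal P(E_s)$, a quantizer $q$, and a number $\gamma$ with
$$Rs<\gamma<I(\alpha_1;\zeta_1).$$
After merging cells of $q$, we may assume that every value $z$ of $\zeta_1$ has positive probability. The table $w(u,z)=\mu\kappa(\alpha_1=u\mid\zeta_1=z)/p(u)$ satisfies
$$\mathrm E\log w(\alpha_1,\zeta_1)=I(\alpha_1;\zeta_1),\qquad \sum_{u\in A_0}p(u)\,w(u,z)=1\quad\text{for every }z. \tag{3}$$

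Choose $\tau$ for $\delta=\epsilon/2$, from Lemma 2.6 for the first assertion and from (W) for the second. Fix $l\in\mathbb N$ with $ls\ge\tau$. For $n>l$ put $b=ns$ and $m=\lceil\mathrm e^{Rb}\rceil$, and define for $a\in A$
$$D(a)=\Big\{y\in Y:\ \prod_{k=l+1}^{n}w\big(\alpha_k(a),\zeta_k(y)\big)>\mathrm e^{n\gamma}\Big\}\in\mathcal Y_{ls}^{\,b}. \tag{4}$$
This set depends only on the restriction of $a$ to $(0,b]$, which takes finitely many values. Hence, by (M), all functions integrated below are measurable.

(ii) *Two estimates.* The function $\log w(\alpha_1,\zeta_1)$ takes finitely many values and is almost surely finite. By (3), its mean exceeds $\gamma$. Apply Lemma 2.10 to the left shift by $s$ on $(A\times Y,\mu\kappa)$. Omitting the first $l$ terms does not change the limit, so
$$\delta_n:=\int_A\kappa\big(a,D(a)^c\big)\,\mathrm d\mu(a)\longrightarrow0. \tag{5}$$

Next fix any $y\in Y$. Under $\mu$, the factors in (4) are independent, and each has mean one by (3). Markov's inequality gives
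$$\mu\{a:\ y\in D(a)\}\le\mathrm e^{-n\gamma}\qquad\text{for every }y\in Y. \tag{6}$$

(iii) *Code construction.* Draw two-sided signals $a_1,\dots,a_{2m}$ independently from $\mu$ and put
$$\varrho_i=\kappa\big(a_i,D(a_i)^c\big)+\sum_{j\ne i}\kappa\big(a_i,D(a_j)\big).$$
By (5), (6), and Fubini's theorem, $\mathrm E\varrho_i\le\delta_n+2m\,\mathrm e^{-n\gamma}$. Since $Rs<\gamma$, this is less than $\epsilon/4$ for all large $n$. Fix a realization with $\sum_{i=1}^{2m}\varrho_i<m\epsilon/2$. Fewer than $m$ indices have $\varrho_i\ge\epsilon/2$, so after renumbering $\varrho_1,\dots,\varrho_m<\epsilon/2$. The sets
$$B_i=D(a_i)\setminus\bigcup_{j\ne i}D(a_j)\in\mathcal Y_{ls}^{\,b},\qquad i=1,\dots,m,$$
are disjoint and satisfy
$$\kappa(a_i,B_i^c)\le\varrho_i<\epsilon/2. \tag{7}$$

Let $u_i$ be the restriction of $a_i$ to $(0,b]$. By (R) we have $a_i\in E_s^*\subset E_b^*$, so $u_i\in E_b$. The $u_i$ are distinct, because $u_i=u_j$ with $j\neq i$ would make $B_i$ empty, contrary to (7). Add the complement of $\bigcup_iB_i$ to $B_1$. This gives a partition in $\mathcal Y_{ls}^{\,b}$ and preserves (7).

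(iv) *Other input histories.* Let $x$ equal $u_i$ on $(0,b]$. If $x\in E_b^*$, then $x$ and $a_i$ have a common continuation in $E'$ at $b$, so (1) applies by Lemma 2.6 with $\tilde x=a_i$, $t=ls$, and $v=b$. Under (W), it applies to every $x\in E'$. In both cases (7) yields $\kappa(x,B_i^c)<\epsilon$. ∎

**(3.2) Theorem (Weak converse).** *Let $\kappa$ be stationary and satisfy (M), let $\mathcal E$ satisfy (R), and let $C<\infty$. For every $\rho>0$ there is an $\epsilon^*=\epsilon^*(\rho,C)\in(0,1)$ such that no $(b,E_b,U_b^*,\mathrm e^{(C+\rho)b},\epsilon)$-code exists for any $b\in T_+$ and $\epsilon<\epsilon^*$.*

*Proof:* (i) *Setup.* The function $g(\epsilon)=\epsilon+h(\epsilon)/\log2$ increases continuously and strictly from $0$ to $3/2$ on $[0,1/2]$. Define $\epsilon^*\in(0,1/2)$ by $g(\epsilon^*)=\rho/(C+\rho)$.

Suppose a code as in the statement exists with $\epsilon<\epsilon^*$. Its size $m$ satisfies $\log m\ge(C+\rho)b>0$, so $m\ge2$. Let $\mu\in\mathcal P(E_b)$ have blocks uniformly distributed on the codewords, so that $A=U_b^*$. In (2), take the decoder as quantizer, that is, $q=u_i$ on $B_i$. Since $\kappa$ is stationary and $U_b^*$ is invariant under the shift by $b$, we have $\mu\kappa(\alpha_k\ne\zeta_k)\le\epsilon$ for every $k$.

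(ii) *Repeated use of the code.* Lemma 2.11 and $m\ge2$ give $H(\alpha_k|\zeta_k)\le g(\epsilon)\log m$. By (R), grouping $n$ blocks at a time exhibits $\mu$ as an element of $\mathcal P(E_{nb})$. Moreover, $(\zeta_1,\dots,\zeta_n)$ is a quantizer on $Y_0^{nb}$. Therefore
$$C_{nb}\ge I(\alpha_1,\dots,\alpha_n;\zeta_1,\dots,\zeta_n)\ge n\log m-\sum_{k=1}^nH(\alpha_k|\zeta_k)\ge n\big(1-g(\epsilon)\big)\log m .$$
Dividing by $nb$ and letting $n\to\infty$ gives
$$C\ge(1-g(\epsilon))(C+\rho)>(1-g(\epsilon^*))(C+\rho)=C,$$
a contradiction. ∎

**(3.3) Remark (Operational meaning).** The first assertion of Theorem 3.1 gives $\overline C\ge C$. Since $U_b^*\subset E_b^*$, Theorem 3.2 gives $\overline C\le C$. Thus $\overline C=C$ holds under exactly the hypotheses of [1, Thm. 3.1], whether $C$ is finite or infinite. Condition (W) plays no part in this identity.

### III.B. On Input Memory Requirements

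**(3.4) Remark (The role of (W) in [1]).** The second assertion of Theorem 3.1 is the conclusion of [1, Thm. 3.1], with $R=C-\rho$ if $C$ is finite and $R$ arbitrary otherwise. Condition (W) is not listed there. However, the last step of the proof in [1] transfers the bound numbered (43) there to every signal in $E'$ that contains the codeword. This is an application of (1) to such pairs, attributed to causality and asymptotic input-memorylessness.

Definition 2.4(iv) compares only signals in $E'$ whose entire futures agree. Causality allows the futures to be changed, but the changed signals may leave $E'$. Appendix B shows that this can make the conclusion false. The next result shows that it cannot happen for the usual constraints.

**(3.5) Proposition (Cases in which (W) is automatic).** *Let $\kappa$ be stationary, causal, and asymptotically input-memoryless for $E'$. Then (W) holds in each of the following cases, where $\phi$ is any nonnegative function on $X_0$.*

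*(i) Amplitude constraints: $E_s=\{x:\ \sup_{t\in(0,s]}\phi(x_t)\le1\}$.*

*(ii) Average cost constraints: $E_s$ consists of those $x$ for which $t\mapsto\phi(x_t)$ is measurable and has average at most one over $(0,s]$, with respect to counting or Lebesgue measure.*

*(iii) The constraints are arbitrary, and $\kappa$ is asymptotically input-memoryless for a shift-invariant set $X'\supset E'$ that is closed under splicing.*

*Proof:* By Lemma 2.6 it suffices to find a common continuation for any $x,\tilde x\in E'$ at any $v$. In case (iii), take $c=x$.

In cases (i) and (ii), let $c_t$ be whichever of $x_t,\tilde x_t$ has the smaller cost, with $c_t=x_t$ in a tie. Then $\phi(c_t)=\min\{\phi(x_t),\phi(\tilde x_t)\}$, which is measurable in $t$ in case (ii). The cost of $x|_v\,c$ nowhere exceeds that of $x$, so $x|_v\,c$ satisfies the constraint on the same blocks as $x$. The same holds for $\tilde x|_v\,c$ and $\tilde x$. Hence both splices lie in $E'$. ∎

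Cases (i) and (ii) are the constraints of [1, Par. 2.5] and include unconstrained inputs. Case (iii) covers the bounded measurable signals of [1, Exm. 3.4], with $X'=E'$, and every channel with finite input memory, with $X'=X$.

## IV. DISCUSSION AND SUMMARY OF CONTRIBUTIONS

The simplification rests on (6). That bound holds for every output signal and uses only the independence of the input blocks, so the memory of the channel does not affect wrong codewords. For the transmitted codeword, the logarithm of the metric is already a sum along a stationary ergodic sequence. As a result, four parts of the original argument disappear.

1. The mean ergodic theorem for one finite-valued function replaces Pinsker's theorem [1, Thm. 2.24]. No information densities or conditional mutual information on abstract spaces are needed.
2. The existence of information rates and the monotonicity lemma [1, Lems. 2.16, 2.17] are not needed, since the code aims at the single-block mutual information.
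3. Feinstein's lemma, the averaged channel, and the separate choice of a good past for each codeword are not needed. Each randomly drawn signal comes with its own past.
4. The converse needs neither the alternative capacity formulas [1, Lem. 2.21] nor estimates for the inverse of the Fano function.

## APPENDIX A. PROOFS OF LEMMAS

**(A.1) Proof of Lemma 2.6.** (i) Take $\tau$ from Definition 2.4(iv) for $t=0$. By stationarity and the shift-invariance of $X'$, the same $\tau$ works for every $t$. Let $x=\tilde x$ on $(t-\tau,v]$, let $c$ be a common continuation, and let $B\in\mathcal Y_t^v$. By causality, replacing $x,\tilde x$ with $x|_v\,c,\ \tilde x|_v\,c$ does not change the probabilities of $B$. The new signals lie in $X'$ and agree on $(t-\tau,\infty)$, which gives (1).

(ii) Let $A\subset E_s^*$ be as in Paragraph 2.3, and let $B\in\mathcal Y_{-ks}^{ks}$ for some $k\in\mathbb N$. By (i), for every $\delta>0$, finitely many blocks of $a\in A$ determine $\kappa(a,B)$ up to $\delta$. Thus $\kappa(\cdot,B)$ is a uniform limit of measurable simple functions on $A$. These sets $B$ form an algebra generating $\mathcal Y$, and the sets with measurable $\kappa(\cdot,B)$ form a monotone class. Hence (M) holds. ∎

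**(A.2) Proof of Lemma 2.10.** The theorem is von Neumann's, and the following classical argument is due to F. Riesz. The claim holds for constants and, by telescoping, for functions $g-g\circ\theta$ with $g\in L^2$. Averaging is a contraction, so the claim holds on the closed span of these functions. If $f$ is orthogonal to this span, then $\|f-f\circ\theta\|^2=2\,\mathrm E[f\,(f-f\circ\theta)]=0$. By ergodicity $f$ is constant, and hence zero, so the span is all of $L^2$. ∎

## APPENDIX B. COUNTEREXAMPLE TO THE ASSERTION FOR $E'$ WITHOUT (W)

Let $T=\mathbb Z$, $X_0=\{-1,0,1\}$, and $Y_0=\{0,1\}$. Let $E_s$ consist of the words of length $s$ whose partial sums are nonnegative and whose total sum is zero. These words are closed under concatenation, so (R) holds. Consider the deterministic channel with output $y_t=1$ if $d_t(x)>0$ and $y_t=0$ otherwise, where
$$d_t(x)=\sup_{k\le t}\sum_{j=k+1}^{t}x_j .$$
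This channel is stationary and causal.

*Input memory.* A signal $x\in E'$ is a two-sided concatenation of admissible words. Let $S_t$ be the sum of the letters of the current word up to time $t$. Then $S_t-S_{t-1}=x_t$ and $S_t\ge0$, and $S$ vanishes at the word boundaries, which occur arbitrarily early and arbitrarily late. Hence
$$d_t(x)=S_t-\min_{k\le t}S_k=S_t=S_t-\min_{k\ge t}S_k=\sup_{k\ge t}\Big(-\sum_{j=t+1}^{k}x_j\Big). \tag{8}$$
Two signals in $E'$ that agree on $(t,\infty)$ therefore produce the same output on $(t,\infty)$. So the channel is asymptotically input-memoryless for $E'$, with $\tau=0$.

*Ergodicity and capacity.* For inputs in $E_s^*$, the identity $d_t=S_t$ shows that each output block is a fixed function of the corresponding input block. Under any $\mu\in\mathcal P(E_s)$ the pairs of blocks are thus i.i.d., so the channel is totally ergodic. The words $(0,0)$ and $(1,-1)$ produce the distinct outputs $(0,0)$ and $(1,0)$, which gives $C_{2n}\ge n\log2$. Since the output is binary, $\frac12\log2\le C\le\log2$. All hypotheses of [1, Thm. 3.1] are satisfied.

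*Failure on $E'$.* For any $b$ and any $u\in E_b$, the word $(1,u,-1)$ lies in $E_{b+2}$. Place it at the times $0,\dots,b+1$ and put zeros elsewhere. The resulting signal lies in $E'$, equals $u$ on $(0,b]$, and produces the all-ones output on $(0,b]$, whatever $u$ is. This output belongs to only one decoding set. Every code with at least two codewords therefore has maximal error one with respect to $E'$. Consequently no $(b,E_b,E',\mathrm e^{Rb},\epsilon)$-code exists for any $R>0$ and $\epsilon<1$, although $C>0$.
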